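\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}

\title{Approximate Hadamard matrices by bordering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}

\begin{document}
\maketitle

\begin{abstract}
Alexeev, Jasper, and Mixon proved that for each $\alpha<17/92$ and all large $n$, some $n\times n$ matrix of $\pm1$'s has condition number at most $1+n^{-\alpha}$.
We give a short, self-contained proof that works for each $\alpha<1/4$.
We take a Hadamard matrix made of circulant blocks, flip a few signs to adjust the row sum of each block, and attach a border.
The analysis uses only the discrete Fourier transform and a scalar exponential moment.
We also give a one-paragraph proof of a stronger form of their lower bound.
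\end{abstract}

\noindent\textbf{2020 Mathematics Subject Classification.}
Primary 15B34; Secondary 05B20, 15A12.

\section{Introduction}

A \textit{sign matrix} has every entry equal to $\pm1$, and an $n\times n$ sign matrix $H$ is \textit{Hadamard} if $HH^\top=nI$.
Sylvester's doubling $H\mapsto\left[\begin{smallmatrix}H&H\\H&-H\end{smallmatrix}\right]$ gives examples whenever $n$ is a power of $2$, and Hadamard~\cite{Hadamard} gave one of order $12$.
No example exists for $n>2$ unless $4$ divides $n$.
To measure how close one can come in a given order, write
\[
\kappa(A):=\frac{\sigma_{\max}(A)}{\sigma_{\min}(A)}\in[1,\infty],
\qquad
\kappa(n):=\min_{A\in\{\pm1\}^{n\times n}}\kappa(A),
\]
where $\sigma_{\max}$ and $\sigma_{\min}$ are the extreme singular values.

Dong and Rudelson~\cite{DR} proved that $\kappa(n)$ is bounded.
Alexeev, Jasper, and Mixon~\cite{AJM} then answered a question of Steinerberger by showing that $\kappa(n)\leq1+n^{-\alpha}$ for each $\alpha<17/92$ and all large $n$.
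Their proof starts from a computer-assisted existence theorem for Hadamard matrices due to Du and Jiang~\cite{DJ}, and takes four steps from there.
It bounds the gaps between Hadamard orders, cuts a Hadamard matrix down to an orthogonal matrix of order $n$ by the formula $D+C(I-A)^{-1}B$, shows with a Neumann series that the result is flat, and rounds it using the matrix Bernstein inequality.

Better existence theorems have since appeared.
Young~\cite[Section~3]{Young}, who refers to work of Mark~\cite{Mark} and Kolpakov~\cite{Kolpakov}, gives a short construction of Hadamard matrices whose orders have gaps $n^{o(1)}$.
Feeding this into the four steps above gives every $\alpha<1/4$, and it is the simplest earlier route that we know.
(The ultraflat Littlewood polynomials of~\cite{OpenAI} also imply $\kappa(n)\to1$, but that theorem is stated without a rate.)

In this paper, we replace the four steps with a direct construction.
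We keep track of the fact that the Hadamard matrices in question can be assembled from very few circulant blocks, and we \emph{add} rows and columns instead of deleting them.
A border that is constant along each block interacts with just one eigenvalue of that block, namely its row sum.
The whole problem then reduces to changing the sum of a $\pm1$ sequence without much disturbing its other Fourier coefficients.
No matrix is inverted, and no matrix concentration inequality is needed.

Section~\ref{sec.upper} contains the entire proof, including the construction of the Hadamard matrices from those of orders $2$ and $12$.
Section~\ref{sec.lower} treats the lower bound, and Section~\ref{sec.discussion} records what remains open.

\section{Upper bound}
\label{sec.upper}

The construction has two stages,
\[
\boxed{\begin{array}{c}\text{complementary}\\\text{polynomials}\end{array}}
\xrightarrow{\ \text{doubling}\ }
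\boxed{\begin{array}{c}\text{Hadamard matrices}\\\text{with circulant blocks}\end{array}}
\xrightarrow{\ \text{bordering}\ }
\boxed{\begin{array}{c}\text{sign matrices}\\\text{of every order}\end{array}}
\]
and it yields the following form of Theorem~1 in~\cite{AJM}:

\begin{theorem}
\label{thm.main}
For each $\alpha\in(0,\frac14)$, every sufficiently large $n$ satisfies $\kappa(n)\leq1+n^{-\alpha}$.
\end{theorem}

The first stage is summarized by the next result.
It is known in substance, and we give credit with its proof below.

\begin{theorem}
\label{thm.blocks}
Fix $\epsilon>0$.
For every sufficiently large $\ell$ and every power of two $d\geq\ell^\epsilon$, some $d\times d$ array of $\ell\times\ell$ circulant matrices is a Hadamard matrix.
\end{theorem}

We begin with the second stage, which is our contribution.
For a circulant matrix $A$ with first row $(a_0,\ldots,a_{\ell-1})$ and an $\ell$th root of unity $\omega$, put $\hat A(\omega):=\sum_ja_j\omega^j$.
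The vectors $f_\omega:=\ell^{-1/2}(\omega^j)_{j=0}^{\ell-1}$ form an orthonormal basis of $\mathbb{C}^\ell$, and $Af_\omega=\hat A(\omega)f_\omega$.
We move the eigenvalue $\hat A(1)$ by overwriting a few random entries.
This device has been applied before to the Legendre symbol~\cite{JM,DR}, and it also inspired the rounding in~\cite{AJM}.

\begin{lemma}[moving one eigenvalue]
\label{lem.move}
Suppose $4\leq s\leq\ell/2$.
Given an $\ell\times\ell$ circulant sign matrix $A$ with $\|A\|_{\operatorname{op}}\leq s$ and a target $r\in[-s,s]$, there is a circulant sign matrix $B$ such that
\[
|\hat B(1)-r|\leq\eta
\qquad\text{and}\qquad
|\hat B(\omega)-\hat A(\omega)|\leq\eta\quad\text{for all }\omega\neq1,
\]
where $\eta:=2s^2/\ell+2\sqrt{s}\,(8+\log(4\ell))$.
\end{lemma}

\begin{proof}
Write $r-\hat A(1)=c\theta\ell$ with $c\in\{\pm1\}$ and $0\leq\theta\leq2s/\ell\leq1$.
Choose the entries of the first row of $B$ independently, taking $b_j=c$ with probability $\theta$ and $b_j=a_j$ otherwise.
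Then
\[
\mathbb{E}\hat B(1)=r-\theta\hat A(1),
\qquad
\mathbb{E}\hat B(\omega)=\hat A(\omega)-\theta\hat A(\omega)\quad(\omega\neq1),
\]
so each mean is within $\theta s\leq2s^2/\ell$ of the desired value.

Now fix any $\omega$ and a fourth root of unity $\zeta$, and put $y_j:=\operatorname{Re}(\zeta\omega^j)(b_j-\mathbb{E}b_j)/\sqrt{s}$.
These variables are independent and centered, with $|y_j|\leq1$ and $\mathbb{E}y_j^2\leq4\theta/s\leq8/\ell$.
Since $e^y\leq1+y+y^2$ on $[-1,1]$, we get $\mathbb{E}\exp(\sum_jy_j)\leq(1+8/\ell)^\ell\leq e^8$.
Summing over the $4\ell$ pairs $(\omega,\zeta)$, we find an outcome in which $\exp(\sum_jy_j)\leq4\ell e^8$ for every pair.
In this outcome, the real and imaginary parts of each $\hat B(\omega)-\mathbb{E}\hat B(\omega)$ are at most $\sqrt{s}\,(8+\log(4\ell))$ in absolute value.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
Fix $\epsilon\in(0,\frac14-\alpha)$ and let $n$ be large.
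Take the power of two $d\in[n^\epsilon,2n^\epsilon)$, write $n=d\ell+k$ with $0\leq k<d$, and put $s:=\sqrt{d\ell}$.
Theorem~\ref{thm.blocks} gives a Hadamard matrix $H=[H_{ij}]_{i,j=1}^d$ with $\ell\times\ell$ circulant blocks, each of norm at most $\|H\|_{\operatorname{op}}=s$.

Let $C$ consist of $k$ columns of a Hadamard matrix of order $d$.
Then $U:=C/\sqrt d$ has orthonormal columns, so $\Pi:=I-UU^\top$ is an orthogonal projection, and its entries lie in $[-1,1]$.
Apply Lemma~\ref{lem.move} to each $H_{ij}$ with target $s\Pi_{ij}$ to obtain a circulant $K_{ij}$.
Here $1\leq\eta=O(n^{1/4}\log n)$.
Our $n\times n$ sign matrix is
\[
X:=\begin{bmatrix}K&C\otimes\mathbf{1}\\(C\otimes\mathbf{1})^\top&J\end{bmatrix},
\]
where $K:=[K_{ij}]$, and $\mathbf{1}\in\mathbb{R}^\ell$ and $J\in\mathbb{R}^{k\times k}$ consist of ones.

Express $X$ in the orthonormal basis made up of the vectors $e_i\otimes f_\omega$ and the last $k$ coordinate vectors.
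Since $\mathbf{1}=\sqrt\ell f_1$, the border only meets the frequency $\omega=1$, where it becomes $\sqrt\ell\,C=sU$.
Thus, $X$ is unitarily equivalent to the direct sum of the matrices
\begin{equation}
\label{eq.actual}
\big[\hat K_{ij}(\omega)\big]\quad(\omega\neq1)
\qquad\text{and}\qquad
\begin{bmatrix}\big[\hat K_{ij}(1)\big]&sU\\sU^\top&J\end{bmatrix}.
\end{equation}
Entry by entry, these are within $\eta$ of
\begin{equation}
\label{eq.ideal}
\big[\hat H_{ij}(\omega)\big]\quad(\omega\neq1)
\qquad\text{and}\qquad
s\begin{bmatrix}\Pi&U\\U^\top&0\end{bmatrix}.
\end{equation}
Every matrix in~\eqref{eq.ideal} is $s$ times a unitary matrix.
Indeed, those on the left are direct summands of $H$ in the basis $e_i\otimes f_\omega$.
The one on the right is symmetric with square $s^2I$, since $\Pi^2+UU^\top=I$, $\Pi U=0$, and $U^\top U=I$.
All of these matrices have order less than $2d$, so corresponding matrices in~\eqref{eq.actual} and~\eqref{eq.ideal} differ by at most $2d\eta$ in operator norm.
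Hence every singular value of $X$ is within $2d\eta$ of $s\sim\sqrt n$, and for large $n$,
\[
\kappa(X)\leq\frac{s+2d\eta}{s-2d\eta}=1+O(n^{\epsilon-1/4}\log n)\leq1+n^{-\alpha}.
\qedhere
\]
\end{proof}

We now turn to Theorem~\ref{thm.blocks}.
A \textit{sign polynomial of length $h$} has the form $\pm1\pm z\pm\cdots\pm z^{h-1}$.
Sign polynomials $p_1,\ldots,p_t$ of total length $L$ are \textit{complementary} if $\sum_i|p_i(z)|^2=L$ whenever $|z|=1$.
Let $t(L)$ be the fewest polynomials in a complementary list of total length $L$.

\begin{lemma}
\label{lem.complementary}
It holds that $t(L)=o(\log L)$.
\end{lemma}

This lemma and its greedy proof appear in~\cite[Section~3]{Young}, with a reference to~\cite{Mark}; the greedy algorithm goes back to work on double-base representations~\cite{DJM}.
Our only change is to use concatenation, in the manner of Golay~\cite{Golay} and Tseng and Liu~\cite{TL}, in place of Turyn's product of Golay pairs.

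\begin{proof}[Proof of Lemma~\ref{lem.complementary}]
Merging lists gives $t(L+L')\leq t(L)+t(L')$, and in particular $t(L)\leq L$.

Suppose $p_1,\ldots,p_{12}$ are complementary, each of length $h$.
Splitting them into six pairs and replacing each pair $p,q$ with $p\pm z^hq$ gives twelve complementary polynomials of length $2h$.
Applying a Hadamard matrix of order $12$ to the vector $(p_1,z^hp_2,\ldots,z^{11h}p_{12})$ gives twelve of length $12h$.
Starting from twelve copies of $1$, we conclude that $t(2^a12^b)\leq12$ for all integers $a\geq0$ and $b\geq1$.

Fix $\delta\in(0,1)$.
Since $\log_212$ is irrational, finitely many of its positive multiples suffice to meet every arc of length $\delta$ in $\mathbb{R}/\mathbb{Z}$.
So for every $L$ above some threshold $L_0(\delta)$, one of our numbers $2^a12^b$ lies in $[2^{-\delta}L,L]$, and subtracting it from $L$ leaves at most $\delta L$.
Repeating this until the remainder is at most $L_0(\delta)$ gives $t(L)\leq12\log L/\log(1/\delta)+O_\delta(1)$.
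As $\delta$ is arbitrary, the lemma follows.
\end{proof}

What remains is Craigen's signed-group construction~\cite{Craigen}, written here with ordinary matrices.
The polynomials are laid out essentially as in~\cite[Section~3]{Young}.

\begin{proof}[Proof of Theorem~\ref{thm.blocks}]
Take $t:=t(\ell-1)$ complementary polynomials, and multiply them by powers of $z$ so that their sets of exponents partition $\{1,\ldots,\ell-1\}$.
Substituting the $4\ell\times4\ell$ cyclic shift $Z$ for $z$ gives circulants $P_1,\ldots,P_t$ with $\sum_iP_iP_i^\top=(\ell-1)I$.
Let $A_1,\ldots,A_m$ denote the $m:=2t+2$ circulants
\[
I+Z^{2\ell},\qquad Z^\ell-Z^{-\ell},\qquad P_i+P_i^\top,\qquad Z^{2\ell}(P_i-P_i^\top)\qquad(1\leq i\leq t).
\]
Each satisfies $A_j^\top=\pm A_j$.
Each of the $4\ell$ powers of $Z$ occurs exactly once in this list, with coefficient $\pm1$, so every sum $\pm A_1\pm\cdots\pm A_m$ is a circulant sign matrix.
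Also, since circulants commute,
\[
\sum_jA_jA_j^\top=(2I+2Z^{2\ell})+(2I-2Z^{2\ell})+4\sum_iP_iP_i^\top=4\ell I.
\]

Let $M_0$ be the $4\ell\times4\ell$ zero matrix, and put
\[
M_j:=\begin{bmatrix}M_{j-1}&I\otimes A_j\\I\otimes A_j^\top&-M_{j-1}\end{bmatrix}\qquad(1\leq j\leq m).
\]
Then $M_j$ is a symmetric matrix and a $2^j\times2^j$ array of circulants.
By induction, the nonzero blocks in each of its block rows are $\pm A_1,\ldots,\pm A_j$, once each.
Since $M_{j-1}$ commutes with $I\otimes A_j$, induction also gives $M_j^2=I\otimes\sum_{i\leq j}A_iA_i^\top$.
Now take a Hadamard matrix $S$ of order $2^m$ and put $H:=M_m(S\otimes I_{4\ell})$.
Every block of $H$ has the form $\pm A_1\pm\cdots\pm A_m$, and $HH^\top=2^mM_m^2=2^m\cdot4\ell I$, so $H$ is Hadamard.

Sorting rows and columns by their residues modulo $4$ turns each circulant of order $4\ell$ into a $4\times4$ array of circulants of order $\ell$.
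This settles $d=2^{m+2}=4^{t+2}$, which is at most $\ell^\epsilon$ for large $\ell$ by Lemma~\ref{lem.complementary}.
Sylvester's doubling gives all larger powers of two.
\end{proof}

\section{Lower bound}
\label{sec.lower}

Using Ramsey's theorem, Alexeev, Jasper, and Mixon~\cite{AJM} also showed that $\kappa(n)-1$ is at least of order $(\log n)/n$ for large $n\not\equiv0\bmod4$.
Summing the squared entries of the Gram matrix gives order $1/\sqrt n$.
The parity argument below is standard in the maximal determinant problem; see~\cite{BEHO}.

\begin{theorem}
\label{thm.lower}
If $n\geq3$ is not a multiple of $4$, then $\displaystyle\kappa(n)^2\geq1+\frac{\sqrt{n-1}}{n}$.
\end{theorem}

\begin{proof}
Let $A$ be an $n\times n$ sign matrix and put $G:=A^\top A$.
If $n$ is odd, then so is every entry of $G$, and hence $\|G-nI\|_F^2\geq n(n-1)$.
If $n\equiv2\bmod4$, sort the columns of $A$ into two classes by the parity of their number of $-1$'s.
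Two columns in one class differ in an even number of places, so their inner product is $2\bmod4$.
At least $n^2/2-n$ ordered pairs of distinct indices share a class, and so $\|G-nI\|_F^2\geq2n(n-2)\geq n(n-1)$.
In both cases, some eigenvalue of $G$ is at distance at least $\sqrt{n-1}$ from $n$.
The eigenvalues of $G$ average to $n$, so $\lambda_{\min}\leq n\leq\lambda_{\max}$, and therefore
\[
\kappa(A)^2-1=\frac{\lambda_{\max}-\lambda_{\min}}{\lambda_{\min}}\geq\frac{\sqrt{n-1}}{n}.
\qedhere
\]
\end{proof}

\section{Discussion}
\label{sec.discussion}

Bordering also recovers the solution in~\cite{AJM} to Jaming and Matolcsi's problem on flat orthogonal matrices~\cite{JM}.
In the definition of $X$, replace $J$ with $0$, and obtain $K_{ij}$ by adding the constant $(s\Pi_{ij}-\hat H_{ij}(1))/\ell$ to every entry of $H_{ij}$.
Then~\eqref{eq.actual} equals~\eqref{eq.ideal}, so $X/s$ is orthogonal, and its entries have size at most $1/s+2/\ell=n^{-1/2}+O(n^{\epsilon-1})$.

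Theorems~\ref{thm.main} and~\ref{thm.lower} place the optimal exponent between $1/4$ and $1/2$.
The conference matrix construction in~\cite{AJM} attains $1/2$ for infinitely many $n\equiv2\bmod4$.
Our analysis stops at $1/4$ because moving a row sum by about $\sqrt n$ takes about $\sqrt n$ sign changes, which by Parseval's identity move the eigenvalues by about $n^{1/4}$ in root mean square.
The question of the rate, raised in~\cite{AJM}, thus takes the following form.

\begin{problem}
Does Theorem~\ref{thm.main} hold for every $\alpha<1/2$?
\end{problem}

\begin{thebibliography}{99}

\bibitem{AJM}
B.~Alexeev, J.~Jasper, D.~G.~Mixon,
Asymptotically optimal approximate Hadamard matrices,
arXiv:2511.14653.

\bibitem{BEHO}
P.~Browne, R.~Egan, F.~Hegarty, P.~\'O~Cath\'ain,
A survey of the Hadamard maximal determinant problem,
Electron.\ J.\ Combin.\ 28 (2021).

\bibitem{Craigen}
R.~Craigen,
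Signed groups, sequences, and the asymptotic existence of Hadamard matrices,
J.\ Combin.\ Theory Ser.\ A 71 (1995) 241--254.

\bibitem{DJM}
V.~S.~Dimitrov, G.~A.~Jullien, W.~C.~Miller,
An algorithm for modular exponentiation,
Inform.\ Process.\ Lett.\ 66 (1998) 155--159.

\bibitem{DR}
X.~Dong, M.~Rudelson,
Approximately Hadamard matrices and Riesz bases in random frames,
arXiv:2207.07523.

\bibitem{DJ}
C.~Du, Y.~Jiang,
Golay complementary sequences of arbitrary length and asymptotic existence of Hadamard matrices,
arXiv:2401.15381.

\bibitem{Golay}
M.~J.~E.~Golay,
Complementary series,
IRE Trans.\ Inform.\ Theory 7 (1961) 82--87.

\bibitem{Hadamard}
J.~Hadamard,
R\'esolution d'une question relative aux d\'eterminants,
Bull.\ Sci.\ Math.\ 17 (1893) 240--246.

\bibitem{JM}
P.~Jaming, M.~Matolcsi,
On the existence of flat orthogonal matrices,
arXiv:1505.03668.

\bibitem{Kolpakov}
A.~Kolpakov,
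Hadamard orders in short intervals,
Hexagon 2612.00445v2 (2026), as cited in~\cite{Young}.

\bibitem{Mark}
J.~Mark,
Sparse multi-base representations and asymptotic existence of Hadamard matrices,
aiXiv:2611.00465 (2026), as cited in~\cite{Young}.

\bibitem{OpenAI}
OpenAI,
Ultraflat real Littlewood polynomials,
preprint (2026), \texttt{github.com/openai/math}.

\bibitem{TL}
C.-C.~Tseng, C.~L.~Liu,
Complementary sets of sequences,
IEEE Trans.\ Inform.\ Theory 18 (1972) 644--652.

\bibitem{Young}
C.~Young,
An asymptotic form of the Hadamard conjecture,
arXiv:2612.12372.

\end{thebibliography}

\end{document}
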